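\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mX}{\mathcal{X}}
\newcommand{\ub}{\overline{u}}

\begin{document}

\title{Common Learning and the Choice Table}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Deb and Renou showed that the binary choices of several agents can be explained by Bayesian learning from common signals exactly when no two agents switch in opposite directions between two periods. We give a short proof in which the table of choices is itself the information structure. Nature draws a cell at random: its entry is the state and its row is the signal. The common belief is then a vote share, and a single comparison of two rows shows that every choice is optimal. The same construction proves their characterization for any number of ordered alternatives, without an order extension theorem.
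\end{abstract}

\maketitle

\section{Introduction}

People who see the same evidence often disagree about what to do. Referees read one manuscript and send in different recommendations. Physicians look at one scan and propose different treatments. When can a record of such decisions be put down to tastes alone, with everybody holding the same Bayesian belief? And when it can, what might the common information have been?\medskip

\citet{deb2021} answer the first question for an environment with two states and two alternatives. By their main result (Theorem \ref{thm:baseline} below), the only obstacle is a \textit{cycle}: a pair of periods between which two agents switch in opposite directions. To prove this, they rank the agents, represent the ranking by thresholds, fit beliefs between the thresholds, and finally design a sequence of experiments to deliver those beliefs.\medskip

We shorten the proof by answering the second question first. A table of choices already specifies a joint distribution of a state and a signal, namely that of the entry and the row of a random cell. Beliefs obtained from this distribution are Bayesian from the outset, and all that is left is to place each agent's threshold. The argument carries over to many alternatives (Theorem \ref{thm:mult}).\medskip

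An example shows the whole construction. Three referees recommend that each of four manuscripts be accepted ($x$) or rejected ($y$). Table \ref{table:intro} lists the recommendations, together with two constant columns that we have added.

\begin{table}[h]
\caption{Recommendations and the beliefs that explain them.}\label{table:intro}
\begin{tabular}{|c|c|c|c||c|c||c|}\hline
Manuscript & Referee 1 & Referee 2 & Referee 3 & \multicolumn{2}{c||}{Added} & Share of $x$ \\ \hline
1 & $x$ & $y$ & $y$ & $x$ & $y$ & $0.4$ \\ \hline
2 & $x$ & $x$ & $x$ & $x$ & $y$ & $0.8$ \\ \hline
3 & $y$ & $y$ & $y$ & $x$ & $y$ & $0.2$ \\ \hline
4 & $x$ & $x$ & $y$ & $x$ & $y$ & $0.6$ \\ \hline
\end{tabular}
\end{table}

Suppose that the correct decision on a manuscript is the letter in one of the twenty cells, picked at random, and that the referees learn only the row of this cell. Their belief that acceptance is correct is then the number in the last column. Referees with thresholds $0.3$, $0.5$ and $0.7$ act exactly as recorded.

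\subsection*{Related Literature}

The model and both theorems are due to \citet{deb2021}, and we know of no later proofs of them. Their paper belongs to a literature on what Bayesian learning implies for observed choices, which includes the single-agent analyses of \citet{shmaya2016} and \citet{deoliveira2025}.\medskip

The combinatorics behind the problem is classical. A binary table without cycles is a perfect scale in the sense of \citet{guttman1944}, a Ferrers relation in the sense of \citet{riguet1951}, and a biorder in the sense of \citet{doignon1984}; see also \citet{ducamp1969} for its threshold representation. We take from this tradition the idea of scoring a row by counting its positive entries. The counterpart for many alternatives is the fact that comonotonic functions are increasing functions of their sum \citep[Proposition 4.5]{denneberg1994}.\medskip

These results represent a table by numbers. To obtain Theorem \ref{thm:baseline} from them, one must still produce a learning process that has those numbers as its posteriors. What we add is the observation that the two tasks can be done at once, because the normalized score of a row is already a conditional probability. This is an elementary instance of the correspondence between experiments and distributions of posteriors \citep{kamenica2011}, and the two added columns are the device behind Laplace's rule of succession. None of the results just cited is used in our proofs.

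\section{The baseline model}\label{sec:model}

We recall the framework of \citet{deb2021}. In each period $t=1,\dots,T$, each agent $i=1,\dots,I$ picks an \textit{action} $x_{i,t}\in\{x,y\}$. We display the \textit{choice data} $\mX=(x_{i,t})$ as a table with a row for every period and a column for every agent.\medskip

Payoffs depend on an unobserved \textit{state}, $\omega^x$ or $\omega^y$. The utility function $u_i$ rewards matching the state: the gains
\[
g_i^x:=u_i(x,\omega^x)-u_i(y,\omega^x)\qquad\text{and}\qquad g_i^y:=u_i(y,\omega^y)-u_i(x,\omega^y)
\]
are nonnegative and not both zero. Agent $i$ therefore strictly prefers $x$ when the probability of $\omega^x$ exceeds her \textit{threshold} $\ub_i:=g_i^y/(g_i^x+g_i^y)$, and strictly prefers $y$ when it falls short.\medskip

All agents begin with the same \textit{prior} probability $p_0$ of $\omega^x$. In period $t$, the state first moves from $\omega$ to $\omega'$ with probability $\gamma_t(\omega'|\omega)$. It is called \textit{time-invariant} if it never changes. Next, a \textit{common signal} is drawn from a finite set $S_t$ according to an \textit{experiment} $\pi_t(\cdot|\omega')$. The agents see the realization $s_t$ and then act. By Bayes' rule, the probability they assign to $\omega^x$ is
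\begin{equation}\label{eq:Bayes}
p_t=\frac{q_t\,\pi_t(s_t|\omega^x)}{q_t\,\pi_t(s_t|\omega^x)+(1-q_t)\,\pi_t(s_t|\omega^y)},
\end{equation}
where $q_t:=p_{t-1}\gamma_t(\omega^x|\omega^x)+(1-p_{t-1})\gamma_t(\omega^x|\omega^y)$ is their belief before the signal.

\begin{definition}\label{def:rat}
We call $\mX$ \textbf{rationalizable} if utilities, a prior, transitions, experiments and realized signals can be specified so that the beliefs \eqref{eq:Bayes} are well defined and, for all $i$ and $t$,
\[
p_t>\ub_i\ \text{ when } x_{i,t}=x,\qquad\qquad p_t<\ub_i\ \text{ when } x_{i,t}=y.
\]
\end{definition}

\section{The characterization of the baseline model}\label{sec:baseline}

We start with the pattern that Deb and Renou identify as incompatible with the model.

\begin{example}\label{eg:cycle}
Let agents $i,j$ make the following choices in periods $t,t'$:
\begin{center}
\begin{tabular}{|c|c|c|}\hline
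 & $i$ & $j$ \\ \hline
$t$ & $x$ & $y$ \\ \hline
$t'$ & $y$ & $x$ \\ \hline
\end{tabular}
\end{center}
\smallskip
A rationalization would need both $p_t>\ub_i>p_{t'}$ and $p_t<\ub_j<p_{t'}$, so none exists.
\end{example}

\begin{definition}
A \textbf{cycle} in $\mX$ consists of two agents and two periods whose choices are as in Example \ref{eg:cycle}.
\end{definition}

\begin{theorem}[Deb and Renou]\label{thm:baseline}
The absence of cycles is necessary and sufficient for $\mX$ to be rationalizable.
\end{theorem}

\begin{proof}
Necessity is Example \ref{eg:cycle}. For sufficiency, add to the table a column of $x$'s and a column of $y$'s, and let $v_t\in\{1,\dots,I+1\}$ be the number of $x$'s in row $t$.\medskip

In every period, draw a cell uniformly and independently of the past. Its entry names the state, and its row is the signal. That is, $p_0$ and all the $\gamma_t(\omega^x|\cdot)$ equal the probability that the entry is $x$, and $\pi_t$ is the distribution of the row given the entry. Let the realized signal be $s_t=t$. Then \eqref{eq:Bayes} is the probability of an $x$ given row $t$, so $p_t=v_t/(I+2)$.\medskip

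Let $k_i$ be the largest $v_t$ among the periods in which $i$ chooses $y$, with $k_i=0$ if there are none. Give her the threshold
\[
\ub_i=\frac{k_i+\frac12}{I+2}\in(0,1)
\]
by setting $u_i(x,\omega^x)=1-\ub_i$, $u_i(y,\omega^y)=\ub_i$ and the other two payoffs to zero.\medskip

If $x_{i,t}=y$, then $v_t\le k_i$, so $p_t<\ub_i$. If $x_{i,t}=x$, take any $t'$ with $x_{i,t'}=y$. As there is no cycle, row $t$ has an $x$ wherever row $t'$ does, and it has a further $x$ in column $i$. Thus $v_t$ is a positive integer that exceeds every such $v_{t'}$. Hence $v_t\ge k_i+1$, so $p_t>\ub_i$.
\end{proof}

Deb and Renou draw two further conclusions from their proof, and neither is lost. The first is that choices rank thresholds. This is immediate from Definition \ref{def:rat}: a period in which $i$ picks $x$ and $j$ picks $y$ forces $\ub_i<p_t<\ub_j$. The second is that the state need not move. Theorem \ref{thm:baseline} does not require this, and our state is redrawn each period, but their likelihood ratio argument recovers it. We give that argument in closed form.

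\begin{corollary}[Deb and Renou]\label{cor:invariant}
Data without cycles has a rationalization in which the state is time-invariant.
\end{corollary}

\begin{proof}
Keep the utilities and the numbers $p_0,\dots,p_T\in(0,1)$ constructed above, and freeze the state, so that $q_t=p_{t-1}$. Use binary experiments whose realized signals have probabilities
\[
\pi_t(s_t|\omega^x)=p_t(1-p_{t-1}),\qquad \pi_t(s_t|\omega^y)=(1-p_t)p_{t-1}.
\]
The factor $p_{t-1}(1-p_{t-1})$ cancels from the right side of \eqref{eq:Bayes}, leaving $p_t$.
\end{proof}

Our proof also shows that one information structure serves for all rationalizable data on $I$ agents. Draw the cell instead from a fixed table with $I+2$ columns and rows $v=1,\dots,I+1$, where row $v$ contains $v$ entries $x$, and let $s_t=v_t$. The beliefs $p_1,\dots,p_T$ are unchanged. The state is now a fair coin tossed in each period, and the experiment depends on neither the date nor the data. Assuming that the agents learn in this particular way therefore adds no testable restriction.

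\section{Generalizing to more than two alternatives}\label{sec:mult}

Now let there be $N$ ordered alternatives $y_1,\dots,y_N$, and write $n_{i,t}=n$ when $x_{i,t}=y_n$. Following Deb and Renou, we consider utility functions with \textit{cutoffs}
\[
0=\ub_{i,1}<\ub_{i,2}<\dots<\ub_{i,N+1}=1,
\]
meaning that $y_n$ is the unique best action for agent $i$ at every belief in $(\ub_{i,n},\ub_{i,n+1})$. Each alternative must have such an interval, even if the agent is never seen to choose it.

\begin{definition}
We call $\mX$ \textbf{rationalizable with multiple alternatives} if utilities of this kind, a prior, transitions, experiments and realized signals can be specified so that the beliefs \eqref{eq:Bayes} are well defined and $\ub_{i,n}<p_t<\ub_{i,n+1}$ whenever $n_{i,t}=n$. A \textbf{cycle} now consists of agents $i,j$ and periods $t,t'$ with $n_{i,t}>n_{i,t'}$ and $n_{j,t}<n_{j,t'}$.
\end{definition}

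The original proof of the next result defines a relation on pairs of agents and alternatives, shows that it has no cycle of any length, and applies the extension theorem of \citet{suzumura1976}. Since we obtain the beliefs first, we can treat one agent at a time, and the cutoffs of different agents never have to be compared.

\begin{theorem}[Deb and Renou]\label{thm:mult}
The absence of cycles is necessary and sufficient for $\mX$ to be rationalizable with multiple alternatives.
\end{theorem}

\begin{proof}
Because the intervals are ordered, any rationalization satisfies
\begin{equation}\label{eq:mono}
n_{i,t}>n_{i,t'}\ \implies\ p_t>p_{t'}\qquad\text{for all } i,t,t'.
\end{equation}
This excludes cycles.\medskip

Conversely, suppose there are no cycles. Replace each entry $y_n$ of the table by $n-1$ cells marked $x$ and $N-n$ cells marked $y$, all in the same row. Add the two constant columns, and define the states and signals as in the proof of Theorem \ref{thm:baseline}. The beliefs are
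\[
p_t=\frac{1+\sum_j (n_{j,t}-1)}{I(N-1)+2}\in(0,1).
\]
They satisfy \eqref{eq:mono}: when one term of the sum rises from $t'$ to $t$, no other term can fall.\medskip

Fix $i$. By \eqref{eq:mono}, $p_t\le p_{t'}$ implies $n_{i,t}\le n_{i,t'}$. So the rule $f_i(p_t):=n_{i,t}+p_t$ gives a well-defined, strictly increasing function on the finite set $\{p_1,\dots,p_T\}$, with values in $(1,N+1)$. Set $f_i(0)=1$ and $f_i(1)=N+1$, and interpolate linearly to obtain an increasing bijection from $[0,1]$ to $[1,N+1]$. The numbers $\ub_{i,n}:=f_i^{-1}(n)$ increase strictly from $0$ to $1$. If $n_{i,t}=n$, then $n<f_i(p_t)<n+1$, that is, $\ub_{i,n}<p_t<\ub_{i,n+1}$.\medskip

Finally, put
\[
u_i(y_n,\omega^x)=\sum_{m=2}^n(1-\ub_{i,m}),\qquad u_i(y_n,\omega^y)=-\sum_{m=2}^n\ub_{i,m}.
\]
At belief $p$, moving from $y_{m-1}$ to $y_m$ changes expected utility by $p-\ub_{i,m}$. For $p\in(\ub_{i,n},\ub_{i,n+1})$, this change is positive when $m\le n$ and negative when $m>n$. So $y_n$ is uniquely optimal there, as required.
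\end{proof}

The proof of Corollary \ref{cor:invariant} uses only that beliefs lie in $(0,1)$, so here too the state can be taken to be time-invariant. Deb and Renou's version for general preferences, in which each agent may order the alternatives in her own way, follows as in their paper by relabeling each agent's alternatives.

\section{Concluding remarks}

The information structure used here can be built from any choice table, with or without cycles. The absence of cycles enters only once, to ensure that an agent who moves toward $x$ raises the total vote for $x$. The argument does rely on all agents holding the same belief, and we have not addressed the separate results of \citet{deb2021} on private signals.

\end{document}
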